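\documentclass[10pt, letterpaper, reqno]{amsart}
\usepackage[left=2.4cm,right=2.4cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpb}{\overline{\mathbb{F}}_p}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fX}{\mathfrak{X}}
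\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A Lefschetz property modulo $p$]{A Lefschetz property modulo $p$ for Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lefschetz property for the higher coherent cohomology of Hilbert modular varieties modulo an odd, totally split prime $p$: classes of partially negative weight are detected by a Hecke translate of one modular subvariety. We also prove that cup products do not vanish modulo $p$, and that for a quadratic extension the pushforward in higher Hida theory is surjective over $\Z_p$. The proofs use partial Frobenius maps and a tight closure estimate on Goren--Oort strata.
\end{abstract}

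\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A class in the higher coherent cohomology of a Shimura variety has no $q$-expansion, and the usual way to study it is to restrict it to smaller Shimura varieties. The \emph{Lefschetz property} asserts that nothing is lost in doing so: a non-zero class stays non-zero on some Hecke translate of the subvariety. Over $\C$ this is known in many cases, and it underlies Harris's answer to Piatetski-Shapiro's question of how to recognise rational classes \cite{Har90, HL98, Har14}. The proofs depend on harmonic analysis and positivity. They say nothing about classes modulo $p$, and so they cannot decide whether a class is divisible by $p$. In this paper we prove the Lefschetz property modulo $p$ for Hilbert modular varieties at split primes.

\subsection{Restriction to modular subvarieties}

Let $E$ be a totally real field of degree $d$, let $p$ be an odd prime which splits completely in $E$, and let $\Sigma$ be the set of embeddings $E \to \Q_p$. Let $X$ be a connected, toroidally compactified Hilbert modular variety for $E$ over $\Fp$, of level prime to $p$. It carries an automorphic line bundle $\omega^k$ for each $k \in \Z^\Sigma$.

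Let $F$ be a proper subfield of $E$, and $\iota : Y \to X$ the natural map from a Hilbert modular variety for $F$. For suitable totally positive $\gamma \in \Oo_E$ dividing a power of $p$, we write $\cY_\gamma$ for the normal $\Z_p$-model of the Hecke translate of $Y$ by $\operatorname{diag}(\gamma, 1)$ (Definition \ref{def:translate}).

\begin{thmintro}\label{thmA}
Let $A \subset \Sigma$ be a set of $q \geq 1$ embeddings whose restrictions to $F$ are distinct. Let $k \in \Z^\Sigma$ satisfy $k_\tau < 0$ for all $\tau \in A$. Then there is a $\gamma$ such that the restriction map
\[ H^q(X, \omega^k) \longrightarrow H^q(\cY_\gamma \otimes \Fp, \omega^k) \]
is injective.
\end{thmintro}

See Theorem \ref{thm:restriction} and Corollary \ref{cor:translate}. The weights outside $A$ are arbitrary. We do not assume that the classes are ordinary, or non-Eisenstein, or liftable to characteristic $0$.

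\begin{remark}
Take $E$ real quadratic and $F = \Q$. If $k = (-a, b)$ with $a \geq 1$ and $b - a \geq 2$, then $\omega^k$ has no $H^1$ on any Hecke translate of the modular curve in characteristic $0$, nor on any prime-to-$p$ translate in characteristic $p$. Theorem \ref{thmA} still applies. So the translates at $p$ are needed, and the Lefschetz property modulo $p$ holds even in weights where its complex counterpart fails.

The inequality $k_\tau < 0$ cannot be weakened to $k_\tau \leq 0$ in Theorem \ref{thm:restriction}. For $k = (0,2)$ the target of the map there is zero, while cusp forms of parallel weight $2$ contribute to the source.
\end{remark}

\subsection{Cup products}

The second result concerns restriction to the diagonal of $X \times X$. For $A \subset \Sigma$, let $\Phi_A$ be the partial Frobenius map of \S\ref{sec:frob} at the primes in $A$. Its graph is a component of the reduction of a Hecke correspondence at $p$.

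\begin{thmintro}\label{thmB}
Let $A$ and $A'$ be disjoint non-empty subsets of $\Sigma$. Suppose that $k_\tau < 0$ for $\tau \in A$ and $k'_\tau < 0$ for $\tau \in A'$. If $\eta \in H^{|A|}(X, \omega^k)$ and $\eta' \in H^{|A'|}(X, \omega^{k'})$ are non-zero, then
\[ \Phi_A^{n*}\eta \,\cup\, \Phi_{A'}^{n*}\eta' \neq 0 \qquad \text{for all } n \gg 0. \]
\end{thmintro}

This is proved in \S\ref{sec:cup}.

\subsection{Pushforwards and integrality}

Suppose now that $E/F$ is quadratic, that $q = [F:\Q]$, and that $A$ contains exactly one extension of each embedding of $F$. For $\kappa \in \Z^\Sigma$, let $M(\kappa)$ be the ordinary part of the cuspidal cohomology, of degree $q$ and weight $\kappa$, of the formal $A$-ordinary locus. This is the finitely generated $\Z_p$-module studied in higher Hida theory; no ordinarity condition is imposed outside $A$. Let $S(\kappa)$ be the module of $p$-adic cusp forms for $F$ over $\Z_p$ of weight $\iota^*\kappa - 2$. Both are defined in \S\ref{sec:pushdef}.

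\begin{thmintro}\label{thmC}
For every $\kappa \in \Z^\Sigma$, the ordinary projection of the pushforward,
\[ e \circ \iota_* : S(\kappa) \longrightarrow M(\kappa), \]
is surjective.
\end{thmintro}

This gives an integral form of Harris's criterion for ordinary classes. Such a class defines, by Serre duality, a linear form $\lambda : M(\kappa) \to \Q_p$. The theorem says that $\lambda$ is integral if and only if all its periods $\lambda(e \iota_* g)$, for $g \in S(\kappa)$, are integral. An integral $\lambda$ is non-zero modulo $p$ if and only if one of these periods is a unit.

\subsection{Outline of the method}

Let $Z_A$ be the locus where the partial Hasse invariants at $A$ vanish. A section $s$ of an automorphic line bundle on $Z_A$ has a Koszul boundary $\delta(s) \in H^q(X, -)$. In negative weights, the restriction of $\delta(s)$ to a subvariety can be shown to be non-zero by a computation with power series at one superspecial point.

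The main step is Proposition \ref{prop:key}. It says that an arbitrary non-zero class becomes a non-zero class of this special form, after pullback by a power of $\Phi_A$ and multiplication by a modular form. We prove it by counting dimensions on the complementary stratum $Z_{\Sigma \setminus A}$. There $\Phi_A$ agrees with the full Frobenius up to an automorphism, so tight closure methods apply.

\subsection{Relation to other work}

In characteristic $0$, Lefschetz properties go back to Oda \cite{Oda81}. They were developed by Harris \cite{Har90, Har14}, Harris--Li \cite{HL98}, Clozel--Venkataramana \cite{CV98} and Venkataramana \cite{Ven01}, the last of which also treats cup products. We know of no earlier result of this kind for higher coherent cohomology modulo $p$. We do not treat non-split primes, or Betti cohomology.

Higher Hida theory for Hilbert modular varieties at a split prime is due to Grossi \cite{Gro}. For $F = \Q$, the partially ordinary modules $M(\kappa)$ and the pushforward to them were constructed, in $p$-adic families, by Grossi--Loeffler--Zerbes \cite[Theorems A and B]{GLZ}. They work on the Shimura variety of $\operatorname{Res}_{E/\Q}\mathrm{GL}_2$, whose components are finite quotients of varieties like our $X$. What is new in Theorem \ref{thmC} is the surjectivity.

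Several of our tools are adaptations of known ones. Koszul complexes of Hasse invariants were used to study torsion classes by Emerton--Reduzzi--Xiao \cite{ERX17} and Boxer \cite{Box15}. The vanishing theorem of \S\ref{sec:vanishing} overlaps with results of Lan--Suh \cite{LS13}, Diamond--Kassaei \cite{DK17} and Yang \cite{Yan25}. We prove it because we need it on all strata and for all odd $p$. The proof combines a filtration by affine strata, as in \cite{Gro}, with a Cartier operator argument, as in \cite{Hara98}. Lemma \ref{lem:tight} is a graded form of the theorem of Hochster--Huneke on elements of small order \cite{HH91}.

\section{Hilbert modular varieties modulo \texorpdfstring{$p$}{p}}

In this section and the next we allow $E = \Q$, so that the results apply to $Y$ as well as to $X$.

\subsection{Preliminaries}\label{sec:prelim}

\subsubsection{Moduli spaces}

Write $\p_\tau$ for the prime of $E$ attached to $\tau \in \Sigma$. Fix an integer $N$ prime to $p$, large enough that the level $\Gamma_1(N)$ is neat. For a fractional ideal $\cc$, let $X^\circ = X^\circ(\cc)$ be the moduli scheme over $\Fp$ of $\cc$-polarised Hilbert--Blumenthal abelian varieties $\Aa$ with an embedding $\Oo_E/N \hookrightarrow \Aa[N]$. It is smooth and geometrically connected of dimension $d$.

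Let $X$ be a smooth projective toroidal compactification, with boundary $D$, and let $\pi : X \to X^{\min}$ be the map to the minimal compactification \cite{Rap78, Cha90}. We write $\cX$ for the corresponding smooth projective scheme over $\Z_p$.

The Hodge bundle is a sum of line bundles $\omega_\tau$. We put $\omega^k = \bigotimes_\tau \omega_\tau^{k_\tau}$. For $S \subset \Sigma$, let $\one_S \in \Z^\Sigma$ be the indicator function of $S$. An integer used as a weight stands for a parallel weight. The Kodaira--Spencer map gives
\[ \Omega^1_X(\log D) \cong \textstyle\bigoplus_\tau \omega_\tau^2, \qquad K_X \cong \omega^2(-D), \]
and a power of $\omega^1$ descends to an ample line bundle on $X^{\min}$.

\subsubsection{Compactifications}

We use the following facts about the boundary.
\begin{enumerate}[(T1)]
\item If $\rho : X' \to X$ comes from a smooth refinement of the cone decomposition, then $R\rho_*\Oo_{X'} = \Oo_X$ and $R\rho_*K_{X'} = K_X$. The same holds over $\Z_p$ \cite[\S 7.1]{Lan13}.
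\item For all $k$ and all $i > 0$, we have $R^i\pi_*(\omega^k(-D)) = 0$ \cite{Lan16}.
\item For all $k$, the map $H^i(X, \omega^k) \to H^i(X^\circ, \omega^k)$ is bijective for $i < d-1$ and injective for $i = d-1$ \cite{Lan16}.
\end{enumerate}
The morphisms of moduli spaces defined below extend to the toroidal compactifications once the cone decomposition of the source is refined, by the universal property \cite[Theorem 6.4.1.1]{Lan13}. By (T1) this does not change any cohomology group that we use, and we make such refinements without comment.

\subsubsection{Goren--Oort strata}

Let $h_\tau \in H^0(X, \omega_\tau^{p-1})$ be the partial Hasse invariant and $Z_\tau$ its zero scheme. For $T \subset \Sigma$ put $Z_T = \bigcap_{\tau \in T} Z_\tau$, with $Z_\varnothing = X$.
\begin{enumerate}[(S1)]
\item The $Z_\tau$ are smooth divisors, disjoint from $D$, and they meet transversally. The finite scheme $Z_\Sigma$ of superspecial points is non-empty \cite{GO00}.
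\item The bundle $\omega_\tau^{p+1}$ is trivial on $Z_\tau$. Indeed, there Verschiebung induces an isomorphism $\omega_\tau^{-1} \cong \omega_\tau^p$.
\item If $T \neq \Sigma$, then $Z_T$ is geometrically irreducible \cite[\S 5]{Yu09}.
\end{enumerate}
Each $\omega_\tau$ is nef: a curve either lies in $Z_\tau$, where (S2) applies, or carries the non-zero section $h_\tau$.

At each $x \in Z_\Sigma(\Fpb)$ we fix local trivialisations of the $\omega_\tau$, and write $u_\tau$ for the function corresponding to $h_\tau$. By (S1), the completed local ring of $X_{\Fpb}$ at $x$ is $\Fpb[[u_\tau : \tau \in \Sigma]]$.

\subsubsection{Modular subvarieties}

Let $F \subset E$ be a subfield, and write $\bar\tau = \tau|_F$. Let $Y$ be the variety defined as above for $F$ and an ideal $\cc_F$, and let $\cY$ be its model over $\Z_p$. Whenever $Y$ is present we take $\cc = \cc_F \mathfrak{d}_{E/F}^{-1}$. Then $\Aa \mapsto \Aa \otimes_{\Oo_F} \Oo_E$ defines $\iota : Y \to X$, and likewise over $\Z_p$. The $\p_\tau$-divisible group of $\Aa \otimes \Oo_E$ is the $\p_{\bar\tau}$-divisible group of $\Aa$, so
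\begin{equation}\label{eq:iota}
\iota^*\omega_\tau = \omega_{\bar\tau}, \qquad \iota^* h_\tau = h_{\bar\tau}.
\end{equation}
We write $\iota^*k$ for the weight of $\iota^*\omega^k$.

\subsection{Partial Frobenius maps}\label{sec:frob}

Dividing $\Aa$ by the $\p_\tau$-part of the kernel of Frobenius defines a map $\varphi_\tau : X^\circ(\cc) \to X^\circ(\cc\p_\tau)$; see for instance \cite{Dia23}. It replaces $\Aa[\p_\tau^\infty]$ by its Frobenius twist, and leaves $\Aa[\p_\sigma^\infty]$ unchanged for $\sigma \neq \tau$. Hence
\begin{equation}\label{eq:phi}
\varphi_\tau^*\omega_\tau = \omega_\tau^p, \quad \varphi_\tau^* h_\tau = h_\tau^p, \qquad
\varphi_\tau^*\omega_\sigma = \omega_\sigma, \quad \varphi_\tau^* h_\sigma = h_\sigma \quad (\sigma \neq \tau).
\end{equation}
These identifications extend over the boundary, because the Hasse invariants do not vanish there.

By the Serre--Tate theorem, a formal neighbourhood in $X^\circ$ is the product of the one-dimensional deformation spaces of the groups $\Aa[\p_\sigma^\infty]$. The map $\varphi_\tau$ is Frobenius on the factor at $\tau$ and an isomorphism on the others. So it is finite flat and purely inseparable of degree $p$, and its sheaf of relative differentials is $\omega_\tau^2$.

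By \eqref{eq:phi}, if $\tau \notin T$ then the scheme-theoretic preimage of $Z_T$ is $Z_T$. If $\tau \in T$, the preimage is $Z_T$ with multiplicity $p$. In that case $\varphi_\tau : Z_T \to Z_T$ is a finite map of degree one between smooth schemes, and so it is an isomorphism.

\begin{lem}\label{lem:cartier}
On $X^\circ(\cc\p_\tau)$ there is an exact sequence of vector bundles
\[ 0 \to \Oo \to \varphi_{\tau*}\Oo \to \varphi_{\tau*}(\omega_\tau^2) \to \omega_\tau^2 \to 0. \]
If $\tau \notin T$, it restricts to the same sequence for $\varphi_\tau : Z_T \cap X^\circ \to Z_T \cap X^\circ$.
\end{lem}

\begin{proof}
The middle map is the relative differential. Locally $\varphi_{\tau*}\Oo$ has a basis $1, x, \dots, x^{p-1}$ with $x^p \in \Oo$. So the kernel is $\Oo$ and the cokernel is a line bundle. Taking determinants shows that the cokernel is the norm $\Nm(\omega_\tau^2)$ along $\varphi_\tau$. We have $\Nm(\omega_\tau^p) = \Nm(\varphi_\tau^*\omega_\tau) = \omega_\tau^p$, and $\Nm(\omega_\tau^{p-1}) = \Oo(\varphi_{\tau*}Z_\tau) = \omega_\tau^{p-1}$. Hence $\Nm(\omega_\tau) = \omega_\tau$. The last assertion follows by base change.
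\end{proof}

Fix $f \geq 1$ and totally positive generators $\varpi_\tau$ of the ideals $\p_\tau^f$ with $\prod_\tau \varpi_\tau = p^f$. Put $Q = p^f$. Using $\varpi_\tau$ to identify $\cc\p_\tau^f$ with $\cc$, we regard $\varphi_\tau^f$ as an endomorphism $\Phi_\tau$ of $X^\circ$. The $\Phi_\tau$ commute, and we put $\Phi_A = \prod_{\tau \in A}\Phi_\tau$. The map $\Phi_\Sigma$ classifies $\Aa^{(Q)}$ with its induced structures, so
\begin{equation}\label{eq:total}
\Phi_\Sigma = \Fr^f,
\end{equation}
where $\Fr$ is the absolute Frobenius.

\section{Vanishing theorems}\label{sec:vanishing}

Throughout this section, $S$ and $T$ are disjoint subsets of $\Sigma$.

\subsection{Partially ordinary loci}

Put $U_{T,S} = Z_T \setminus \bigcup_{\tau \in S} Z_\tau$.

\begin{lem}\label{lem:open}
We have $H^j(U_{T,S}, \omega^l(-D)) = 0$ for all $l \in \Z^\Sigma$ and all $j > d - |T| - |S|$.
\end{lem}

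\begin{proof}
We use induction on $m = d - |T| - |S|$. Suppose $m = 0$. If $T = \varnothing$, then $U_{T,S}$ is the preimage of an affine open subset of $X^{\min}$, and we apply (T2). If $T \neq \varnothing$, then by (S2) the product $\prod_{\tau \in S} h_\tau$ is a section of an ample bundle on $Z_T$, so $U_{T,S}$ is affine.

Suppose $m > 0$ and $j > m$, and choose $\sigma \notin T \cup S$. By induction $H^{j-1}$ vanishes on $U_{T \cup \{\sigma\}, S}$ in all weights. So multiplication by $h_\sigma$ is injective on $H^j(U_{T,S}, \omega^l(-D))$ for all $l$. The colimit along these maps is $H^j(U_{T, S \cup \{\sigma\}}, \omega^l(-D))$, which is zero by induction.
\end{proof}

\begin{lem}\label{lem:asymptotic}
Let $k \in \Z^\Sigma$. If $n \in \Z^S$ has all its entries sufficiently large, then $H^i(Z_T, \omega^{k-n}) = 0$ for $i < |S|$.
\end{lem}

\begin{proof}
The dualising sheaf of $Z_T$ is $\omega^{2 + (p-1)\one_T}(-D)$. By Serre duality it suffices to show, for each $l$ and each $j > d - |T| - |S|$, that
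\[ V_n = H^j(Z_T, \omega^{l+n}(-D)) \]
vanishes when all the entries of $n$ are large. We use induction on $|S|$. The case $S = \varnothing$ holds because $\dim Z_T = d - |T|$.

For $\tau \in S$, the group $H^j(Z_{T \cup \{\tau\}}, \omega^{l+n}(-D))$ depends on $n_\tau$ only modulo $p+1$. By induction, applied to $(T \cup \{\tau\}, S \setminus \{\tau\})$, there is an $n_0$ such that all these groups vanish when all the entries of $n$ are at least $n_0$. In that range, multiplication by each $h_\tau$ with $\tau \in S$ is surjective on the groups $V_n$.

The colimit along these maps is $H^j(U_{T,S}, \omega^{l+n}(-D))$, which is zero by Lemma \ref{lem:open}. So one monomial in the $h_\tau$ kills the finitely many finite groups $V_n$ with $n \in [n_0, n_0 + p - 2]^S$. Together with the surjectivity, this gives $V_n = 0$ when all the entries of $n$ are large.
\end{proof}

\subsection{Negative weights}

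\begin{thm}\label{thm:vanishing}
Suppose that $k_\tau < 0$ for all $\tau \in S$.
\begin{enumerate}[(a)]
\item We have $H^i(Z_T, \omega^k) = 0$ for $i < |S|$.
\item If $T \neq \varnothing$ and $\tau \in S$, then $\Phi_\tau^*$ is injective on $H^{|S|}(Z_T, \omega^k)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $i \leq \min(|S|, d-1)$. Assume that (a) is known in degrees less than $i$, for all choices of $\cc$, $T$, $S$ and $k$. We show that $\varphi_\tau^*$ is injective on $H^i(Z_T, \omega^k)$ for $\tau \in S$.

Put $Z^\circ = Z_T \cap X^\circ$, which equals $Z_T$ unless $T = \varnothing$. By (T3), it suffices to prove injectivity on $H^i(Z^\circ, \omega^k)$, and (a) holds on $Z^\circ$ in degrees less than $i$. Let $\mathcal{B} = \varphi_{\tau*}\Oo/\Oo$. The kernel of $\varphi_\tau^*$ is a quotient of $H^{i-1}(Z^\circ, \mathcal{B} \otimes \omega^k)$. Lemma \ref{lem:cartier} gives an exact sequence
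\[ H^{i-2}(Z^\circ, \omega^k \otimes \omega_\tau^2) \to H^{i-1}(Z^\circ, \mathcal{B} \otimes \omega^k) \to H^{i-1}(Z^\circ, \varphi_\tau^*\omega^k \otimes \omega_\tau^2). \]
The weight on the left is negative on $S \setminus \{\tau\}$, and $i - 2 < |S| - 1$. The weight on the right is negative on all of $S$, because $pk_\tau + 2 < 0$ for $p \geq 3$; and $i - 1 < |S|$. So both outer groups vanish, and $\varphi_\tau^*$ is injective.

If $i < |S|$, then $i \leq d-1$. Iterating the above embeds $H^i(Z_T, \omega^k)$ in $H^i(Z_T, \Phi_S^{n*}\omega^k)$, which is zero for large $n$ by Lemma \ref{lem:asymptotic}. This proves (a) by induction on $i$. If $T \neq \varnothing$, then $|S| \leq d-1$, and the case $i = |S|$ gives (b).
\end{proof}

\begin{cor}\label{cor:lift}
Let $T \neq \varnothing$. Suppose that $l_\tau \geq 3$ for $\tau \notin T$ and $l_\tau \geq p+2$ for $\tau \in T$. Then $H^0(X, \omega^l) \to H^0(Z_T, \omega^l)$ is surjective.
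\end{cor}

\begin{proof}
The Koszul resolution of $\omega^l|_{Z_T} = \omega^l(-D)|_{Z_T}$ has terms $\omega^{l - (p-1)\one_J}(-D)$ with $J \subset T$. All their weights are at least $3$. By Serre duality and Theorem \ref{thm:vanishing}(a) for $X$ with $S = \Sigma$, they have no higher cohomology.
\end{proof}

\begin{lem}\label{lem:growth}
There is a constant $C$ such that $\dim H^i(Z_T, \omega^k) \leq C \prod_{\tau \notin T}(1 + |k_\tau|)$ for all $i$, $T$ and $k$.
\end{lem}

\begin{proof}
We use descending induction on $|T|$. The entries $k_\tau$ with $\tau \in T$ matter only modulo $p+1$. For $\tau \notin T$, changing $k_\tau$ by $p-1$ changes the dimension by at most the total dimension of the cohomology of $Z_{T \cup \{\tau\}}$ in one of the two weights. By induction this is $O\bigl(\prod_{\sigma \notin T \cup \{\tau\}}(1 + |k_\sigma|)\bigr)$. After $O(1 + |k_\tau|)$ such steps for each $\tau \notin T$, we reach one of finitely many line bundles.
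\end{proof}

\section{Classes coming from strata}

\subsection{Koszul boundaries}

Let $A \subset \Sigma$ have $q \geq 1$ elements, and let $a \geq 1$. Write $Z_A^{(a)}$ for the subscheme defined by the regular sequence $(h_\tau^a)_{\tau \in A}$. For $m \in \Z^\Sigma$, projecting the Koszul resolution of $\omega^m|_{Z_A^{(a)}}$ onto its term of degree $-q$ defines a map
\[ \delta : H^0(Z_A^{(a)}, \omega^m) \longrightarrow H^q(X, \omega^{m - a(p-1)\one_A}). \]
It commutes with pullback along any morphism under which the sequence stays regular. For disjoint sets $A$ and $A'$, the Koszul complex of $A \cup A'$ is the tensor product of those of $A$ and $A'$. Hence $\delta(s) \cup \delta(s') = \pm\delta(ss')$.

\begin{lem}\label{lem:koszul}
Suppose that $m_\tau < 0$ for all $\tau \in A$. Then $\delta$ is injective, and its image consists of the classes killed by $h_\tau^a$ for every $\tau \in A$.
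\end{lem}

\begin{proof}
Consider the spectral sequence
\[ E_1^{-j, i} = \bigoplus_{J \subset A,\ |J| = j} H^i(X, \omega^{m - a(p-1)\one_J}) \ \Longrightarrow\ H^{i-j}(Z_A^{(a)}, \omega^m). \]
By Theorem \ref{thm:vanishing}(a), the rows $i < q$ are zero. So the only term of total degree $0$ is $E_1^{-q,q}$. No differential enters it, and only $d_1$ can leave it. Hence $\delta$ identifies $H^0(Z_A^{(a)}, \omega^m)$ with the kernel of $d_1 = (\pm h_\tau^a)_{\tau \in A}$.
\end{proof}

\subsection{Annihilators of Frobenius powers}

\begin{lem}\label{lem:tight}
Let $W$ be a smooth connected projective variety of dimension $q \geq 1$ over $\Fpb$. Let $\Oo(1)$ be very ample, and let $L$ be a line bundle with $L^{-1}$ ample. Let $\eta \in H^q(W, L)$ satisfy $\Fr^{r*}\eta \neq 0$ for all $r$. Then there is an $\varepsilon > 0$ such that
\[ c \cdot \Fr^{r*}\eta \neq 0 \]
for all large $r$, all $0 \leq t \leq \varepsilon p^r$, and all non-zero $c \in H^0(W, \Oo(t))$.
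\end{lem}

\begin{proof}
A finite linear projection $\psi : W \to \PP^q$ has a Jacobian $J_\psi \in H^0(W, K_W(q+1))$. At any given point a general projection is \'etale. So there are finitely many projections whose Jacobians $J_1, \dots, J_n$ have no common zero. By Serre vanishing, for some $r_0$ the map
\[ (J_1, \dots, J_n) : H^0(W, L^{-p^{r_0}}(-q-1))^{\oplus n} \to H^0(W, K_W \otimes L^{-p^{r_0}}) \]
is surjective. Put $\eta_0 = \Fr^{r_0*}\eta$. By Serre duality, one of these projections, say $\psi$, has $J_\psi \cdot \eta_0 \neq 0$.

Let $c \in H^0(W, \Oo(t))$ be non-zero, with $t \deg\psi < p^j$. Suppose that $c \cdot \Fr^{j*}\eta_0 = 0$. The norm of $c$ along $\psi$ is a non-zero form $P(x_0, \dots, x_q)$ of degree $t\deg\psi$, and its pullback to $W$ is divisible by $c$. Choose a monomial $\prod x_i^{m_i}$ occurring in $P$, and put
\[ P' = P \cdot \prod_i x_i^{p^j - 1 - m_i}. \]
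Then $P' \cdot \Fr^{j*}\eta_0 = 0$. The form $P'$ has degree $(q+1)(p^j - 1)$, and after scaling we may assume that its coefficient of $(x_0 \cdots x_q)^{p^j - 1}$ is $1$.

The iterated Cartier operator gives a map $\Tr : \Fr^j_*\bigl(K((q+1)p^j)\bigr) \to K(q+1)$, both on $\PP^q$ and on $W$, compatible with pullback of top forms along $\psi$. On $\PP^q$ it extracts the coefficient of $(x_0 \cdots x_q)^{p^j - 1}$. So on $W$ we have $\Tr(P' J_\psi) = J_\psi$. In other words, multiplication by $J_\psi$ is the composite
\[ \Oo_W \longrightarrow \Fr^j_*\Oo_W \xrightarrow{\ P'J_\psi\ } \Fr^j_*\bigl(K_W((q+1)p^j)\bigr) \xrightarrow{\ \Tr\ } K_W(q+1). \]
Tensoring with $L^{p^{r_0}}$ and applying $H^q$ gives $J_\psi \cdot \eta_0 = \Tr(P'J_\psi \cdot \Fr^{j*}\eta_0) = 0$, a contradiction. So we may take $\varepsilon = (2p^{r_0}\deg\psi)^{-1}$.
\end{proof}

\subsection{Moving a class to a stratum}

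\begin{prop}\label{prop:key}
Let $A \neq \Sigma$ have $q \geq 1$ elements. Suppose that $k_\tau < 0$ for all $\tau \in A$, and let $\eta \in H^q(X, \omega^k)$ be non-zero. For every large $r$, there exist
\begin{itemize}
\item a section $c$ of an automorphic line bundle on $X$,
\item a weight $m$ with $m_\tau < 0$ for all $\tau \in A$,
\item a non-zero section $s \in H^0(Z_A, \omega^m)$,
\end{itemize}
such that $c \cdot \Phi_A^{r*}\eta = \delta(s)$.
\end{prop}

\begin{proof}
Put $B = \Sigma \setminus A$ and $W = Z_B$. This is a smooth, projective, geometrically connected variety of dimension $q$.

\medskip\noindent\emph{Step 1: the leading term along $W$.}
Let $T \subset B$ and $\sigma \in B \setminus T$. Let $\zeta$ be a non-zero class in $H^q(Z_T, -)$ whose weight is negative on $A$. If $\zeta$ restricts to zero on $Z_{T \cup \{\sigma\}}$, then it is divisible by $h_\sigma$. It is not divisible by arbitrarily high powers of $h_\sigma$, since by Theorem \ref{thm:vanishing}(a) the group $H^q(Z_T, -)$ vanishes in weights negative on $A \cup \{\sigma\}$. So $\zeta = h_\sigma^j\zeta'$ for some $\zeta'$ whose restriction $\zeta''$ to $Z_{T \cup \{\sigma\}}$ is non-zero.

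In weights negative on $A$, multiplication by $h_\sigma$ is injective on $H^q(Z_T, -)$, because $H^{q-1}(Z_{T \cup \{\sigma\}}, -)$ vanishes. Also $\Phi_A^* h_\sigma = h_\sigma$. So if $c$ is a modular form such that $c \cdot \Phi_A^{r*}\zeta''$ is non-zero and has weight negative on $A$, then $c \cdot \Phi_A^{r*}\zeta \neq 0$.

We apply this to each $\sigma \in B$ in turn, starting from $\eta$. We obtain a non-zero class $\bar\eta \in H^q(W, L)$, where $L = \omega^{\bar k}|_W$ and $\bar k_\tau = k_\tau$ for $\tau \in A$, with the following property:
\begin{equation}\label{eq:leading}
\text{if $c \cdot \Phi_A^{r*}\bar\eta$ is non-zero and has weight negative on $A$, then $c \cdot \Phi_A^{r*}\eta \neq 0$.}
\end{equation}

\medskip\noindent\emph{Step 2: many non-zero multiples.}
On $W$, the bundles $\omega_\sigma$ with $\sigma \in B$ are torsion, each $\omega_\tau$ is nef, and $\omega^1$ is ample. So $L^{-1}$ is ample, and we can choose $\mu \geq 1$ such that
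\[ \Oo(1) = \textstyle\bigotimes_{\tau \in A}\omega_\tau^{-\mu k_\tau}\big|_W \]
is very ample. The map $\Phi_B$ restricts to an automorphism of $W$ which preserves $\Oo(1)$. By \eqref{eq:total},
\begin{equation}\label{eq:untwist}
\Phi_B^{r*}\bigl(c \cdot \Phi_A^{r*}\bar\eta\bigr) = \Phi_B^{r*}(c) \cdot \Fr^{fr*}\bar\eta .
\end{equation}
Taking $c = 1$ and using Theorem \ref{thm:vanishing}(b), we see that no power of Frobenius kills $\bar\eta$. So Lemma \ref{lem:tight} applies to $\bar\eta$ over $\Fpb$. We may shrink the resulting $\varepsilon$ so that $\varepsilon\mu \leq 1/2$.

Let $r$ be large and put $t = \lfloor \varepsilon Q^r \rfloor$. Define a weight $l$ by
\[ l_\tau = -t\mu k_\tau \quad (\tau \in A), \qquad l_\sigma = 2(p+1) \quad (\sigma \in B). \]
Then $\omega^l|_W \cong \Oo(t)$ by (S2). By Corollary \ref{cor:lift}, some subspace $R \subset H^0(X, \omega^l)$ restricts isomorphically onto $H^0(W, \Oo(t))$. For $c \in R$, the class $c \cdot \Phi_A^{r*}\eta$ has weight $k'$, where
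\[ k'_\tau = (Q^r - t\mu)k_\tau \leq -Q^r/2 \quad (\tau \in A), \qquad k'_\sigma = k_\sigma + 2(p+1) \quad (\sigma \in B). \]
By Lemma \ref{lem:tight}, \eqref{eq:untwist} and \eqref{eq:leading}, this class is non-zero if $c \neq 0$. Hence the subspace
\[ V = R \cdot \Phi_A^{r*}\eta \ \subset\ H^q(X, \omega^{k'}) \]
has dimension at least $C_1 Q^{rq}$, with $C_1 > 0$ independent of $r$.

\medskip\noindent\emph{Step 3: a multiple killed by Hasse invariants.}
For $\tau \in A$, let $j_\tau$ be the largest integer with $k'_\tau + (p-1)j_\tau < 0$. It is positive for large $r$. Multiplication by $h_\tau^{j_\tau}$ maps $V$ to a group $H^q(X, -)$ whose weight is bounded at $\tau$, is constant on $B$, and is $O(Q^r)$ at the other $q - 1$ places. By Lemma \ref{lem:growth}, this group has dimension $O(Q^{r(q-1)})$. So for large $r$ there is a non-zero $\xi \in V$ with $h_\tau^{j_\tau}\xi = 0$ for all $\tau \in A$.

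Choose a monomial $h^i = \prod_{\tau \in A} h_\tau^{i_\tau}$ which is maximal, for divisibility, subject to $h^i\xi \neq 0$. Then $i_\tau < j_\tau$, and $h^i\xi$ is killed by $h_\tau$, for every $\tau \in A$. The weight $m = k' + (p-1)(i + \one_A)$ is negative on $A$. By Lemma \ref{lem:koszul}, we have $h^i\xi = \delta(s)$ for a non-zero $s \in H^0(Z_A, \omega^m)$.
\end{proof}

\section{Restriction and cup products}

Let $A \neq \Sigma$ and $B = \Sigma \setminus A$, and let $s$ be a non-zero section of an automorphic line bundle on $Z_A$. At each of the finitely many points $x \in Z_\Sigma(\Fpb)$, it has an expansion
\[ s_x \in \Fpb[[u_\sigma : \sigma \in B]]. \]
By (S1) and (S3), every $s_x$ is non-zero.

\subsection{Restriction along partial Frobenius maps}

\begin{thm}\label{thm:restriction}
Let $F \neq E$, and let $A \subset \Sigma$ be a set of $q \geq 1$ embeddings whose restrictions to $F$ are distinct. Suppose that $k_\tau < 0$ for all $\tau \in A$. Then there are integers $n_\sigma \geq 0$, for $\sigma \in B$, such that pullback along
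\[ g_n = \Phi_A^n \circ \prod_{\sigma \in B}\Phi_\sigma^{n_\sigma} \circ \iota \ :\ Y \to X \]
is injective on $H^q(X, \omega^k)$ for all $n \gg 0$. If $[E:F] = 2$ and $q = [F:\Q]$, we may take all the $n_\sigma$ to be $0$.
\end{thm}

\begin{proof}
We have $A \neq \Sigma$, since $q \leq [F:\Q] < d$. The group $H^q(X, \omega^k)$ is finite. So we can fix one $r$ such that every non-zero $\eta$ in it has an expression $c \cdot \Phi_A^{r*}\eta = \delta(s)$ as in Proposition \ref{prop:key}. Then
\[ g_n^*\delta(s) = g_n^*(c) \cdot g_{n+r}^*\eta . \]
It therefore suffices to choose the $n_\sigma$ so that $g_n^*\delta(s) \neq 0$ for $n \gg 0$, for each of these finitely many sections $s \in H^0(Z_A, \omega^m)$.

Give the variable $u_\sigma$ the degree $Q^{n_\sigma}$. Each series $s_x$ has only finitely many monomials which are minimal for divisibility, and its monomials of least degree are among them. If the $n_\sigma$ are far enough apart, then distinct minimal monomials have distinct degrees. We fix such $n_\sigma$, valid for all $s$ and $x$. Each $s_x$ then has a unique monomial of least degree. Let $w$ be an upper bound for these least degrees.

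Choose a superspecial point $y \in Y(\Fpb)$, with local coordinates $v_{\bar\tau}$ given by the partial Hasse invariants of $Y$. By \eqref{eq:iota} and \eqref{eq:phi}, the point $x = g_n(y)$ is superspecial, and up to units
\[ g_n^* u_\tau = v_{\bar\tau}^{Q^n} \quad (\tau \in A), \qquad g_n^* u_\sigma = v_{\bar\sigma}^{Q^{n_\sigma}} \quad (\sigma \in B). \]
So the pullback of a monomial in the $u_\sigma$ vanishes at $y$ to order equal to its degree. Hence $g_n^* s_x$ vanishes to order at most $w$.

If $[E:F] = 2$ and $q = [F:\Q]$, then $\sigma \mapsto \bar\sigma$ is injective on $B$. In this case we take all $n_\sigma = 0$ instead. The substitution then preserves orders of vanishing, so we again get a bound $w$ independent of $n$.

Let $\bar A = \{\bar\tau : \tau \in A\}$. The sequence $(h_\tau)_{\tau \in A}$ pulls back to $(h_{\bar\tau}^{Q^n})_{\tau \in A}$, which is regular because the $\bar\tau$ are distinct. It defines the subscheme $Z_{\bar A}^{(Q^n)}$ of $Y$, and $g_n^*\delta(s) = \delta(g_n^* s)$. If $Q^n > w$, then $g_n^* s$ is a non-zero section on this subscheme. Its weight at $\bar\tau$, for $\tau \in A$, is
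\[ Q^n m_\tau + \sum_{\sigma \in B,\ \bar\sigma = \bar\tau} Q^{n_\sigma} m_\sigma, \]
which is negative for large $n$. By Lemma \ref{lem:koszul} for $Y$, we have $\delta(g_n^* s) \neq 0$.
\end{proof}

\subsection{Hecke translates}

Let $\gamma = \prod_\tau \varpi_\tau^{n_\tau}$ with all $n_\tau \geq 0$, and let $p^M$ be the least power of $p$ divisible by $\gamma$. Let $Y_0(p^M)$ be the variety over $\Q_p$ which classifies a point $\Aa$ of the open part of $\cY_{\Q_p}$ together with a subgroup $C \subset \Aa$ locally isomorphic to $\Oo_F/p^M$. The Hecke translate by $\operatorname{diag}(\gamma, 1)$ is the map
\[ Y_0(p^M) \to \cX_{\Q_p}, \qquad (\Aa, C) \mapsto (\Aa \otimes \Oo_E)/(C \otimes \Oo_E)[\gamma], \]
where $\gamma$ is used to identify the polarisation module of the quotient with $\cc$.

\begin{defi}\label{def:translate}
We let $\cY_\gamma$ be the normalisation of $\cY \times_{\Z_p} \cX$ in $Y_0(p^M)$. It is a normal projective $\Z_p$-scheme with a map to $\cX$.
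\end{defi}

\begin{cor}\label{cor:translate}
Theorem \ref{thmA} holds.
\end{cor}

\begin{proof}
By Theorem \ref{thm:restriction}, there is a map $g = \prod_\tau \Phi_\tau^{n_\tau} \circ \iota$ which is injective on $H^q(X, \omega^k)$. Let $\gamma = \prod_\tau \varpi_\tau^{n_\tau}$. It suffices to show that $g$ factors through $\cY_\gamma$.

Let $R$ be the completed local ring of $\cY$ at the generic point of $Y$. It is a discrete valuation ring, over which $\Aa$ is ordinary. Let $C$ be the connected part of $\Aa[p^M]$, which lifts the kernel of the $M$-th power of Frobenius. The pair $(\Aa, C)$ defines an $R$-point of $\cY \times \cX$. Its reduction is the restriction of $(\mathrm{id}, g)$ to the generic point of $Y$, and its generic fibre lifts to $Y_0(p^M)$.

Since $\cY_\gamma$ is finite over $\cY \times \cX$, this $R$-point lifts to $\cY_\gamma$. Thus $(\mathrm{id}, g) : Y \to \cY \times \cX$ lifts to $\cY_\gamma$ at the generic point. As $Y$ is normal, the lift extends to all of $Y$.
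\end{proof}

\subsection{Cup products}\label{sec:cup}

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply Proposition \ref{prop:key} to $\eta$ and $\eta'$, with the same $r$. We obtain non-zero sections $s \in H^0(Z_A, \omega^m)$ and $s' \in H^0(Z_{A'}, \omega^{m'})$. The class
\[ \Phi_A^{n*}\delta(s) \cup \Phi_{A'}^{n*}\delta(s') = \pm\,\delta\bigl(\Phi_A^{n*}s \cdot \Phi_{A'}^{n*}s'\bigr) \]
is a multiple of $\Phi_A^{(n+r)*}\eta \cup \Phi_{A'}^{(n+r)*}\eta'$. So it suffices to show that it is non-zero for large $n$.

The product on the right is a section on $Z_{A \cup A'}^{(Q^n)}$. At a superspecial point, $\Phi_A^n$ pulls back each $u_\sigma$ with $\sigma \notin A$ to a unit multiple of $u_\sigma$. So the order of vanishing of $\Phi_A^{n*}s_x$ is bounded independently of $n$, and the same is true for $s'$. Hence the product is non-zero once $Q^n$ exceeds the sum of the two bounds.

Its weight is $Q^n m_\tau + m'_\tau$ at $\tau \in A$, and $m_\tau + Q^n m'_\tau$ at $\tau \in A'$. These are negative for large $n$, and Lemma \ref{lem:koszul} completes the proof.
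\end{proof}

\section{Pushforwards}

In this section $[E:F] = 2$ and $q = [F:\Q]$, so $d = 2q$. The set $A$ contains exactly one extension of each embedding of $F$.

\subsection{The ordinary module and the pushforward map}\label{sec:pushdef}

Let $X^A = X \setminus \bigcup_{\tau \in A} Z_\tau$, and let $\fX$ be the corresponding open formal subscheme of the $p$-adic completion of $\cX$. By \eqref{eq:iota}, its preimage under $\iota$ is the formal ordinary locus $\fY$ of $\cY$. For $\kappa \in \Z^\Sigma$ and $\nu \geq 1$, put
\[ S(\kappa) = H^0(\fY, K_{\fY} \otimes \iota^*\omega^{\kappa - 2}), \qquad
H_\nu = H^q\bigl(\fX, (K_{\fX} \otimes \omega^{\kappa - 2})/p^\nu\bigr). \]
Here $K_{\fX} \otimes \omega^{\kappa-2} = \omega^\kappa(-D)$, and $S(\kappa)$ is the module of $p$-adic cusp forms of weight $\iota^*\kappa - 2$. The map $\iota : \fY \to \fX$ is proper of codimension $q$. Its trace map gives compatible pushforwards $\iota_* : S(\kappa) \to H_\nu$.

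Put $\varpi_A = \prod_{\tau \in A}\varpi_\tau$. Dividing by the multiplicative part $C$ of $\Aa[\varpi_A]$ lifts $\Phi_A$ to $\fX$. Near the boundary, which is ordinary, this again requires a refinement; see \cite{Lan18}. Let $u : \Aa \to \Aa/C$ and $v : \Aa/C \to \Aa$ be the isogenies with $vu = \varpi_A$. Then $v^*$ identifies $\omega_\tau$ with $\Phi_A^*\omega_\tau$ for $\tau \in A$, and $u^*$ identifies $\Phi_A^*\omega_\sigma$ with $\omega_\sigma$ for $\sigma \in B$. With these identifications, the trace of $\Phi_A$ on the dualising sheaf defines an operator $U$ on each $H_\nu$.

Modulo $p$, the isogeny $v$ acts on the $\p_\tau$-divisible group as a unit times the $f$-th power of Verschiebung. So $v^* : \omega_\tau \to \Phi_A^*\omega_\tau = \omega_\tau^Q$ is multiplication by $h_\tau^{(Q-1)/(p-1)}$, up to a scalar in $\Fp^\times$. Such scalars do not affect $\lim U^{n!}$, and we ignore them. In particular, multiplication by $h_\tau$, for $\tau \in A$, gives an isomorphism between the groups $H_1$ in weights $\kappa$ and $\kappa + (p-1)\one_{\{\tau\}}$. It commutes with $U$ and with the pushforward modulo $p$.

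\begin{prop}\label{prop:modp}
Every element of $H_1$ lies in a finite $U$-stable subgroup, so that $e = \lim U^{n!}$ is defined on $H_1$. The group $eH_1$ is finite, and
\[ e \circ \iota_* : H^0\bigl(\fY, (K_{\fY} \otimes \iota^*\omega^{\kappa-2})/p\bigr) \longrightarrow eH_1 \]
is surjective.
\end{prop}

\begin{proof}
By the preceding paragraph, we may assume that $k = 2 - \kappa$ is negative on $A$. Put $L_n = \Phi_A^{n*}\omega^k$. Multiplication by powers of the $h_\tau$, for $\tau \in A$, gives inclusions $L_{n+1} \subset L_n$ which are isomorphisms over $X^A$. So
\[ H_1 = \varinjlim_n \hh_n, \qquad \hh_n = H^q(X, K_X \otimes L_n^{-1}), \]
and $U$ is induced by the trace maps $\Phi_{A*} : \hh_{n+1} \to \hh_n$. Let $\hh \subset H_1$ be the image of $\hh_0$. It is finite and $U$-stable, and every element of $H_1$ is carried into it by a power of $U$. Hence $e$ is defined, $eH_1 = e\hh$ is finite, and $U$ is bijective on $eH_1$.

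The composite
\[ H^0(Y, K_Y \otimes \iota^* L_n^{-1}) \xrightarrow{\ \iota_*\ } \hh_n \xrightarrow{\ \Phi_{A*}^n\ } \hh_0 \]
is Serre dual to $(\Phi_A^n \circ \iota)^* : H^q(X, \omega^k) \to H^q(Y, \iota^* L_n)$. By the last assertion of Theorem \ref{thm:restriction}, it is surjective for large $n$. So the image of $U^n \circ \iota_*$ contains $\hh$, and the image of $U^n \circ e \circ \iota_*$ is $eH_1$. Since $U$ is bijective on $eH_1$, the result follows.
\end{proof}

\subsection{Surjectivity over \texorpdfstring{$\Z_p$}{Zp}}

By Lemma \ref{lem:open}, the sheaf $\omega^\kappa(-D)$ has no cohomology on $X^A$ above degree $d - |A| = q$. Hence $H_\nu/p^j = H_j$ for $j \leq \nu$. In particular $H_\nu$ has a finite $U$-stable filtration whose graded pieces are quotients of $H_1$. So $e$ is defined on $H_\nu$, and $eH_\nu$ is finite.

\begin{defi}
We put $M(\kappa) = \varprojlim_\nu eH_\nu$. This is a finitely generated $\Z_p$-module, and $M(\kappa)/p = eH_1$.
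\end{defi}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{lem:open} for $Y$, cuspidal sheaves have no higher cohomology on the ordinary locus of $Y$. So $S(\kappa)$ surjects onto the source of the map in Proposition \ref{prop:modp}. That proposition then shows that $e \circ \iota_* : S(\kappa) \to M(\kappa)/p$ is surjective. The theorem follows by Nakayama's lemma.
\end{proof}

\end{document}
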